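\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{main}{Main Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rmk}[equation]{Remark}
\newtheorem*{conv}{Convention}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\CP}{\mathbb{CP}^{\infty}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Every equivariant Steenrod operation is Eulerian}
\author{Claude}
\date{Autonomous unpublished manuscript}

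\begin{document}

\begin{abstract}
We prove that for every finite group $G$ and every prime $p$, each stable operation in $\RO(G)$-graded Bredon cohomology with constant $\F_p$ coefficients is the operation of a single Eulerian sequence. After subtracting an element of the coefficient ring, the sequence can be taken to be integral. This proves the generation conjecture of Bhattacharya, Waugh, Zeng and Zou. We determine exactly which operations occur in weight $p^k$. We also answer the question of these authors on generation in bounded weight in the negative, at every prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Steenrod obtained his operations from the homology of symmetric groups. The calculations of Serre and Cartan showed that they generate all stable operations in mod $p$ cohomology, and Dold \cite{Dold} accounted for this using symmetric products. The equivariant form of this completeness theorem has been available only in the few cases where the whole algebra of operations can be computed.

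Let $G$ be a finite group, let $p$ be a prime, and let $\rH=\rH\underline{\F}_p$ be the Eilenberg--MacLane $G$-spectrum of the constant Mackey functor. The {\bf $G$-equivariant Steenrod algebra} and its {\bf coefficient ring} are
\[
\cA_G^{\alpha}=[\rH,\Sigma^{\alpha}\rH]^G,\qquad \M^{\alpha}=\pi^G_{-\alpha}\rH,\qquad \alpha\in\RO(G).
\]
For $G=C_2$ and $p=2$, the algebra is known from the work of Hu--Kriz \cite{HK} and Voevodsky \cite{Voe}. For $G=C_p$ with $p$ odd, its dual was computed by Sankar--Wilson \cite{SW} and Hu--Kriz--Somberg--Zou \cite{HKSZ}, and is not free over $\M^\star$. The integer graded part was determined by Caruso \cite{Car} for $C_p$, and recently by Pan \cite{Pan} for $C_{p^n}$.

Bhattacharya, Waugh, Zeng and Zou \cite{BWZZ} found a construction of operations that works for all $G$. Let $\rho$ be the real regular representation. Put $V=\rho$ if $p=2$ or $|G|$ is even, and $V=2\rho$ otherwise. Let $B_n=B_G\Sigma_n$ be the equivariant classifying space. The tensor product of $V$ with the reduced permutation representation of $\Sigma_n$ defines a bundle over $B_n$ with an Euler class $e_n\in \rH_G^{(n-1)V}(B_{n+})$, and there are total power operations
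\[
P_n\colon \rH_G^{tV}(Y)\longrightarrow \rH_G^{ntV}(B_{n+}\wedge Y).
\]

\begin{defn}[{\cite[\S4, \S6]{BWZZ}}]\label{defn:euler}
An {\bf Eulerian sequence} of weight $n\geq 2$ and degree $\alpha$ is a sequence $\chi=(x_0,x_1,\dots)$ of classes $x_t\in \rH^G_{t(n-1)V-\alpha}(B_{n+})$ such that
\[
x_{t+1}\frown e_n=x_t\qquad\text{and}\qquad x_0\frown e_n=0.
\]
It is {\bf integral} if the degree of each nonzero $x_t$ is an actual representation.
\end{defn}

The main theorem of \cite{BWZZ} says that the slant products $\fS^\chi(z)=P_n(z)/x_t$, for $z$ of degree $tV$, assemble into a stable operation $\fS^\chi\in\cA_G^\alpha$. Its authors conjecture that the operations of integral sequences of weights $p^i$ generate $\cA_G^\star$ for all $G$ and $p$, and they observe that this holds for the trivial group and for $C_2$. We prove the conjecture in a stronger form, in which no composites are needed.

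\begin{main}\label{main1}
Let $G$ be a finite group, let $p$ be a prime, and let $\theta\in\cA^\alpha_G$. For every sufficiently large $k$:
\begin{enumerate}
\item $\theta=\fS^{\chi}$ for some Eulerian sequence $\chi$ of weight $p^k$;
\item $\theta=\theta(1)+\fS^{\chi'}$ for some integral Eulerian sequence $\chi'$ of weight $p^k$, where $\theta(1)\in\M^\alpha$ acts by multiplication.
\end{enumerate}
\end{main}

\begin{rmk}
As at the end of \cite[\S6]{BWZZ}, generation means generation together with $\M^\star$. The term $\theta(1)$ cannot be dropped from (2): if $\chi$ is integral and $\fS^\chi(1)\neq 0$, then $x_0\ne0$, so $-\alpha$ is an actual representation. Zero entries have to be exempt from the integrality condition, since otherwise the sequence defining the classical $\mathrm{Sq}^1$ would not be integral.
\end{rmk}

We can say exactly which operations occur in each weight. For a based space $X$, let $Q_nX$ be the quotient of $X^{\wedge n}/\Sigma_n$ obtained by collapsing the tuples in which some $p$ coordinates agree.

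\begin{main}\label{main2}
For each $\alpha\in \RO(G)$ there is a decomposition, with finitely many nonzero terms,
\[
\cA_G^\alpha=\bigoplus_{j\geq0}\cA_G^\alpha(p^j),\qquad
\cA_G^\alpha(n)\cong\lim_t\,\rH_G^{tV+\alpha}(Q_nS^{tV}),
\]
in which $\cA_G^\alpha(1)=\M^\alpha$. For $k\geq1$, the operations of the Eulerian sequences of weight $p^k$ and degree $\alpha$ are precisely the elements of $\bigoplus_{j\leq k}\cA_G^\alpha(p^j)$.
\end{main}

\begin{rmk}
The spaces $Q_nX$ are the layers of the mod $p$ symmetric power filtration, studied nonequivariantly by Mitchell--Priddy \cite{MP}. When $G$ is a $p$-group, Sankar \cite{San} proved that the filtration of $\rH$ splits after smashing with $\rH$, so a decomposition of this shape is known in that case. We construct an explicit splitting for all $G$. The main new point is its comparison with power operations, which requires no calculation of $\M^\star$ or of the homology of $B_n$. The description of stable power operations by inverse limits also appears in work of Wilson \cite{Wil} and Glasman--Lawson \cite{GL}.
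\end{rmk}

The classical Steenrod algebra is generated in weight $p$. This led the authors of \cite{BWZZ} to ask whether there is a $k$ such that the integral sequences of weight at most $p^k$ generate $\cA_G^\star$ for all $G$. The answer is no, even for $p$-groups and even without the integrality condition.

\begin{main}\label{main3}
Let $k\geq 1$ and let $G$ be an extraspecial group of order $p^{2k+5}$. Then $\cA_G^\star$ is not generated by $\M^\star$ and the operations of Eulerian sequences of weight at most $p^k$.
\end{main}

For integral sequences, the answer remains negative if $k$ is allowed to depend on $G$.

\begin{main}\label{main4}
Let $q=p^{3p}$ and $G=\F_q\rtimes(\F_q^\times\rtimes\mathrm{Gal}(\F_q/\F_p))$. There is no $k$ for which $\cA_G^\star$ is generated by $\M^\star$ and the operations of integral Eulerian sequences of weight at most $p^k$.
\end{main}

We do not know whether, for each fixed $G$, arbitrary Eulerian sequences of some bounded weight generate $\cA_G^\star$.

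\begin{notn}
Throughout the paper:
\begin{itemize}
\item $\F=\F_p$, and $(-)^*$ is the $\F$-linear dual of a complex;
\item $|\alpha|$ is the virtual dimension of $\alpha$, and $\sigma_U$ is the suspension isomorphism for a representation $U$;
\item a {\bf graph subgroup} of $G\times\Sigma_n$ is a subgroup meeting $\Sigma_n$ trivially, and $E_n$ is the universal space for these subgroups, so that $B_n=E_n/\Sigma_n$;
\item $D_nY=E_{n+}\wedge_{\Sigma_n}Y^{\wedge n}$, and $\delta\colon B_{n+}\wedge Y\to D_nY$ is the diagonal;
\item $\cA_e^*$ is the classical Steenrod algebra, $\beta$ is the Bockstein, and $\mathrm P^i$ means $\mathrm{Sq}^{2i}$ if $p=2$.
\end{itemize}
\end{notn}

\begin{conv}
Homology and cohomology of based spaces are reduced. Permuting representation spheres changes classes only by signs. Since $|V|$ is even or $p=2$, moving $S^V$ past another sphere introduces no sign.
\end{conv}

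\subsection*{Organization of the paper}
Section \ref{sec:power} describes power operations by chain complexes of permutation modules. Section \ref{sec:weight} constructs the weight decomposition. Section \ref{sec:realize} proves Main Theorems \ref{main1} and \ref{main2}, and Section \ref{sec:bounded} proves Main Theorems \ref{main3} and \ref{main4}.

\section{Power operations and permutation modules}\label{sec:power}

The goal of this section is Proposition \ref{prop:chain}, which expresses slant products with $P_n$ in terms of the map $m\mapsto m^{\otimes n}$. We first recall the chain model for Bredon cohomology and characterize $P_n$ by its underlying operation.

\subsection{The chain model}

For a based simplicial $G$-set $Y$, let $\F[Y]$ be the free simplicial $\F$-module on $Y$ modulo the basepoint, and let $C(Y)$ be its normalized chain complex. We use Eilenberg--Zilber equivalences without comment.

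The category of $\rH$-modules is equivalent, as a symmetric monoidal category, to the derived category of permutation $\F G$-modules; see Fuhrmann \cite{Fuh}, building on Balmer--Gallauer \cite{BG}. The equivalence takes $\rH\wedge Y$ to $C(Y)$, and morphisms between bounded below complexes of permutation modules are equivariant chain homotopy classes, denoted $[-,-]$. For $\nu=U-U'$, put $\bS^\nu=C(S^U)\otimes C(S^{U'})^*$, using finite models of the spheres. These complexes are invertible up to homotopy, and
\[
\rH_G^\nu(Y)=[C(Y),\bS^\nu],\qquad \rH^G_\nu(Y)=[\bS^\nu,C(Y)].
\]
Cup, cap and slant products are given by the usual formulas. These groups are finite if $Y$ has finitely many simplices in each dimension. We choose $E_n$ with this property, for instance as the nerve of the indiscrete category on $\coprod_\Lambda (G\times\Sigma_n)/\Lambda$, where $\Lambda$ ranges over the graph subgroups.

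If $X$ is a model of $S^U$, then the based simplicial $G$-set $\F[X]$ represents $\rH_G^U$ \cite{dS}. The universal class $\iota\colon C(\F[X])\to C(X)$ is the linear extension of the identity of $\F[X]$.

\begin{notn}\label{notn:models}
Fix a finite model $X'$ of $S^{V-1}$. Put $X_t=(S^1\wedge X')^{\wedge t}$ and $K_t=\F[X_t]$, with universal class $\iota_t\in\rH_G^{tV}(K_t)$.
\end{notn}

The evident map $X_1\wedge K_t\to K_{t+1}$ classifies $\sigma_V\iota_t$, and $\rH$ is the homotopy colimit of the spectra $\Sigma^{-tV}\Sigma^\infty K_t$. All groups in the resulting tower are finite, so there is no $\lim^1$ term, and
\begin{equation}\label{eqn:lim}
\cA_G^\alpha\cong\lim_t\,\rH_G^{tV+\alpha}(K_t),\qquad \theta\longmapsto(\theta(\iota_t))_t .
\end{equation}
The group $\cA_G^\alpha$ is itself finite. Indeed, $\rH$ is connective with finite homotopy groups, so it has a cell structure with finitely many cells in each dimension. The homotopy groups of $\Sigma^\alpha\rH$ are finite and vanish in high degrees.

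\subsection{Uniqueness of power operations}

We call a based $G$-space $Y$ {\bf $U$-connective} if $\Sigma^{-U}\Sigma^\infty Y$ is connective. Connectivity is detected by geometric fixed points, so it is equivalent to ask that $\Sigma^\infty Y^L$ be $\dim U^L$-connective for all $L\le G$.

\begin{lem}\label{lem:rigid}
Let $W=tV$.
\begin{enumerate}
\item If $Y$ is $U$-connective, then restriction identifies $\rH_G^U(Y)$ with the $G$-invariants in the underlying group $\rH_e^U(Y)$.
\item The space $K_t$ is $W$-connective.
\item If $Y$ is $W$-connective, then $D_nY$ is $nW$-connective.
\end{enumerate}
\end{lem}

\begin{proof}
For a connective $G$-spectrum $Z$ we have
\[
[Z,\rH]^G=\Hom(\underline{\pi}_0Z,\underline{\F})=\Hom_G(\pi_0^eZ,\F),
\]
since $\underline\F$ is the fixed point Mackey functor of the trivial module. This gives (1). For (2), the group $\pi_iK_t^L=\rH_i^L(S^W)$ vanishes for $i<\dim W^L$.

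For (3), the cells of $E_n$ build $D_nY$ from spaces $G_+\wedge_L(S^i\wedge Y^{\wedge n})$, where $L$ acts diagonally and also permutes the factors through some homomorphism $L\to\Sigma_n$. Let $L'\le L$ have orbits $L'/L_j$ on $\{1,\dots,n\}$. Then $(Y^{\wedge n})^{L'}=\bigwedge_jY^{L_j}$, whose connectivity is at least
\[
\sum_j|W|/|L_j|=n|W|/|L'|=\dim(nW)^{L'}.\qedhere
\]
\end{proof}

Suppose $Y$ is $W$-connective, with $W=tV$. Nonequivariantly, $H^{n|W|}(D_nY)$ is the group of symmetric tensors in $H^{n|W|}(Y^{\wedge n})$. By Lemma \ref{lem:rigid}, each $z\in\rH_G^W(Y)$ therefore determines a unique class
\[
\cP_n(z)\in\rH_G^{nW}(D_nY)
\]
whose underlying class restricts to $z^{\times n}$. The case $z=\iota_t$ defines $\cP_n$ on all spaces, and $P_n=\delta^*\cP_n$. The case $z=\sigma_W1$ gives the Thom class $u\in\rH_G^{nW}(D_nS^W)$. For $t=1$, the Euler class is defined by $\delta^*u=\sigma_Ve_n$.

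By uniqueness, these are the classes used in \cite{BWZZ}, once their Thom classes are normalized. A different normalization rescales the entries of Eulerian sequences and does not change the set of resulting operations.

\begin{lem}\label{lem:formulas}
Let $z\in\rH_G^{tV}(Y)$. Let $\mu\colon B_m\times B_n\to B_{mn}$ be induced by the action of $\Sigma_m\times\Sigma_n$ on a product of sets. Then:
\begin{enumerate}
\item $P_n(\sigma_Vz)=\sigma_V(e_nP_n(z))$, and in particular $P_n(\sigma_{tV}1)=\sigma_{tV}e_n^t$;
\item $\mu^*P_{mn}(z)=P_m(P_n(z))$;
\item $\mu^*e_{mn}$ is a multiple of $1\times e_n$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $z=\iota_t$. The class $\cP_n(\sigma_Vz)$ and the pullback of $\cP_n(\sigma_V1)\times\cP_n(z)$ to $D_n(S^V\wedge K_t)$ have the same underlying class, so they agree by Lemma \ref{lem:rigid}. For the same reason, $\cP_m(\cP_n(z))$ is the pullback of $\cP_{mn}(z)$ along $D_mD_nK_t\to D_{mn}K_t$. Restricting to the diagonals gives (1) and (2).

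The bundle defining $1\times e_n$ is a subbundle of the one defining $\mu^*e_{mn}$. So the zero section of the larger bundle factors through the Thom space of the smaller one, and (3) follows from the Thom isomorphism for the smaller one.
\end{proof}

\subsection{Slant products on the chain level}

Put $\Gamma=G\times\Sigma_n$. We call an $\F\Gamma$-module {\bf graph projective} if it is a summand of a direct sum of modules $\F[\Gamma/\Lambda]$ with $\Lambda$ a graph subgroup. The tensor product of such a module with a permutation module is again graph projective.

\begin{lem}\label{lem:whitehead}
A map between bounded below complexes of graph projective modules is a $\Gamma$-homotopy equivalence if it is a $\Lambda$-homotopy equivalence for every graph subgroup $\Lambda$.
\end{lem}

\begin{proof}
Let $Z$ be the mapping cone. Each $Z^\Lambda$ is acyclic, so $\Hom_\Gamma(N,Z)$ is acyclic for every graph projective $N$. Taking for $N$ the terms of $Z$, we construct a contraction by induction on the degree.
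\end{proof}

\begin{notn}\label{notn:chain}
Fix $t\geq1$ and write $W=tV$, $X=X_t$ and $K=K_t$. We take $\bS^W=C(X)$ and $\bS^{-W}=C(X)^*$. Put
\[
\cE=C(E_{n+}),\qquad \cL=C(X^{\wedge n}).
\]
Let $\varepsilon\colon\cE\to\F$ be the augmentation and $\Delta\colon C(X)\to\cL$ the map induced by the diagonal. The based map $K\to\F[X^{\wedge n}]$, $m\mapsto m^{\otimes n}$, extends linearly to a chain map
\[
\pi\colon C(K)\longrightarrow\cL^{\Sigma_n}.
\]
We identify the dual of $\cL^{\Sigma_n}$ with the coinvariants $(\cL^*)_{\Sigma_n}$.
\end{notn}

\begin{prop}\label{prop:chain}
For $\nu\in\RO(G)$ there is an isomorphism
\[
\rH^G_{nW-\nu}(B_{n+})\cong[\bS^{-\nu},(\cE\otimes\cL^*)_{\Sigma_n}],\qquad y\longmapsto\hat y,
\]
with the following properties.
\begin{enumerate}
\item The class $P_n(\iota_t)/y$ is the composite of $\pi$ with the map $\cL^{\Sigma_n}\to\bS^\nu$ dual to $(\varepsilon\otimes1)\hat y\colon\bS^{-\nu}\to(\cL^*)_{\Sigma_n}$.
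\item The class $y\frown e_n^t$ is $(1\otimes\Delta^*)\hat y\colon\bS^{-\nu}\to\cE_{\Sigma_n}\otimes\bS^{-W}$.
\end{enumerate}
\end{prop}

\begin{proof}
The Thom class is a $\Gamma$-map $u\colon\cE\otimes\cL\to\bS^{nW}$, where $\Sigma_n$ acts trivially on the target. Let $u^\flat\colon\cE\otimes\bS^{-nW}\to\cL^*$ be its adjoint. Using the diagonal of $E_n$, define
\[
\tau\colon\cE\otimes\bS^{-nW}\longrightarrow\cE\otimes\cE\otimes\bS^{-nW}\xrightarrow{1\otimes u^\flat}\cE\otimes\cL^*.
\]
Restrict to a graph subgroup $\Lambda$, identified with a subgroup of $G$. Then $\varepsilon$ is an equivalence. Moreover $X^{\wedge n}\simeq S^{nW}$, because $W$ is a free $\mathbb R[\Lambda]$-module. Thus $u$ becomes an element of $\rH^0_\Lambda(S^0)=\F$, and this element is nonzero because its underlying class is. By Lemma \ref{lem:whitehead}, $\tau$ is a $\Gamma$-homotopy equivalence. Regard $y$ as a map $\bS^{-\nu}\to\cE_{\Sigma_n}\otimes\bS^{-nW}$ and put $\hat y=\tau_{\Sigma_n}y$.

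The map $(m_1,\dots,m_n)\mapsto m_1\otimes\dots\otimes m_n$ extends linearly to a $\Gamma$-map $\phi\colon C(K^{\wedge n})\to\cL$, which is the identity on $C(X^{\wedge n})$. So $u(1\otimes\phi)$ is a class in $\rH_G^{nW}(D_nK)$ that restricts to $u$ on $D_nX$. By uniqueness it is $\cP_n(\iota_t)$. Hence $P_n(\iota_t)=u(1\otimes\pi)$. Since $(\varepsilon\otimes1)\tau\simeq u^\flat$, this gives (1).

By Lemma \ref{lem:formulas}(1), we have $u(1\otimes\Delta)=\sigma_We_n^t$. So $(1\otimes\Delta^*)\tau$ is the diagonal of $\cE$ followed by $1\otimes e_n^t$. On coinvariants this is the cap product with $e_n^t$, which gives (2).
\end{proof}

\section{The weight decomposition}\label{sec:weight}

In this section we split the chains on $\F[X]$ using a truncated exponential. The splitting makes explicit, naturally in a chosen basis, the familiar description of the associated graded ring of a modular group algebra \cite{Qui}.

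For a finite based set $X$, let $R(X)$ be the polynomial $\F$-algebra on the elements of $X$, modulo the basepoint and the $p$-th powers of all generators. This is a functor of $X$. Its part $R_n(X)$ of degree $n\geq1$ has as a basis the monomials
\[
x^\lambda=\prod_x x^{\lambda(x)},\qquad \sum_x\lambda(x)=n,\quad \lambda(x)<p.
\]
Thus $R_n(X)=\F[Q_nX]$. Write $\lambda!=\prod_x\lambda(x)!$. For $m=\sum_x a_xx\in\F[X]$, put $a^\lambda=\prod_xa_x^{\lambda(x)}$ and
\begin{equation}\label{eqn:gamma}
\gamma_n(m)=\sum_{\lambda}\frac{a^\lambda}{\lambda!}\,x^\lambda\in R_n(X),\qquad \exp(m)=1+\sum_{n\geq1}\gamma_n(m).
\end{equation}

\begin{lem}\label{lem:exp}
The map $\exp$ extends to an isomorphism of augmented algebras from the group algebra of the abelian group $\F[X]$ to $R(X)$. This isomorphism is natural for based maps.
\end{lem}

\begin{proof}
We have $\exp(m)=\prod_x\sum_{i<p}(a_xx)^i/i!$. The identity $\exp(ax)\exp(bx)=\exp((a+b)x)$ holds in $\F[x]/(x^p)$. It shows that $\exp$ turns sums into products, and also that $\exp$ commutes with maps identifying elements of $X$. Both algebras are tensor products over the non-basepoints of $X$. On one factor the map is
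\[
\F[g]/(g-1)^p\longrightarrow\F[x]/(x^p),\qquad g\longmapsto1+x+\cdots,
\]
which is an isomorphism.
\end{proof}

Now let $X$ be a based simplicial $G$-set with finitely many simplices in each dimension. Applying Lemma \ref{lem:exp} in each dimension, and dividing by the unit, gives a natural isomorphism of complexes
\begin{equation}\label{eqn:split}
(\gamma_n)_n\colon C(\F[X])\xrightarrow{\ \cong\ }\bigoplus_{n\geq1}C(Q_nX).
\end{equation}
So a class in $\rH_G^\nu(\F[X])$ is uniquely a possibly infinite sum $\sum_nc_n\gamma_n$ with $c_n\in\rH_G^\nu(Q_nX)$. We call $c_n\gamma_n$ its {\bf component of weight $n$}.

A functor $F$ on based sets with $F(\ast)=\ast$ has assembly maps $S\wedge F(X)\to F(S\wedge X)$, induced by the maps $x\mapsto s\wedge x$. Natural transformations commute with assembly maps. In particular, \eqref{eqn:split} is compatible with the maps in the tower \eqref{eqn:lim}. Therefore
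\[
\cA_G^\alpha=\prod_{n\geq1}\cA_G^\alpha(n),\qquad \cA_G^\alpha(n):=\lim_t\,\rH_G^{tV+\alpha}(Q_nX_t).
\]
Since $\cA_G^\alpha$ is finite, almost all factors vanish.

\begin{prop}\label{prop:weights}
The group $\cA_G^\alpha(n)$ is zero unless $n$ is a power of $p$. The component of $\theta\in\cA_G^\alpha$ in $\cA_G^\alpha(1)$ is multiplication by $\theta(1)$.
\end{prop}

\begin{proof}
If $n$ is not a power of $p$, choose $0<i<n$ with $\binom ni\neq0$ in $\F$. The algebra $R(X)$ has a natural coproduct for which the generators are primitive. The composite
\[
R_n\longrightarrow R_i\otimes R_{n-i}\longrightarrow R_n
\]
of coproduct and product is multiplication by $\binom ni$. So $R_n$ is a natural retract of $R_i\otimes R_{n-i}=\F[Q_i\wedge Q_{n-i}]$. For $S=S^1$, the assembly map of $Q_i\wedge Q_{n-i}$ factors through the diagonal $S^1\to S^1\wedge S^1$, and so is equivariantly null. Hence the assembly map of $R_n$ for $S^1$ is null as well. Since $X_1=S^1\wedge X'$, every map in the tower defining $\cA_G^\alpha(n)$ is zero.

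Next, $Q_1X_t=X_t$ and $\gamma_1=\iota_t$, so $\cA_G^\alpha(1)=\M^\alpha$, acting by multiplication. For $n\geq p$, the map $\gamma_n$ vanishes on $X_t\subset K_t$. The operations in $\cA_G^\alpha(n)$ therefore annihilate $\sigma_{tV}1$, and hence $1$.
\end{proof}

\begin{lem}\label{lem:upper}
If $\chi$ is an Eulerian sequence of weight $n$ and degree $\alpha$, then $\fS^\chi\in\bigoplus_{i\leq n}\cA_G^\alpha(i)$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:chain}(1), the class $\fS^\chi(\iota_t)$ factors through $\pi$. Under Lemma \ref{lem:exp}, the sum $\bigoplus_{i>n}R_i$ corresponds to the $(n+1)$-st power of the augmentation ideal. This power is spanned by the products $\prod_{j=0}^n([m_j]-[0])$. The value of $\pi$ on such a product is an $(n+1)$-fold finite difference of $m\mapsto m^{\otimes n}$, a polynomial map of degree $n$. It is therefore zero.
\end{proof}

\section{Realizing operations by Eulerian sequences}\label{sec:realize}

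We now prove the converse of Lemma \ref{lem:upper}. First we realize each weight component on a single space $K_t$. We then show that the weight of a realization can be raised, and finally we let $t$ vary.

\begin{notn}
For $\alpha\in\RO(G)$, $n\geq2$ and $t\geq1$, let $I_n^t\subset\rH_G^{tV+\alpha}(K_t)$ be the group of classes $P_n(\iota_t)/y$ with $y\in\rH^G_{t(n-1)V-\alpha}(B_{n+})$. Let $J_n^t\subset I_n^t$ be the subgroup obtained by requiring $y\frown e_n^t=0$.
\end{notn}

\subsection{Components of weight $n$}

We keep Notation \ref{notn:chain}. Let $\cM$ be the quotient of $\cL$ by the chains on the subcomplex of $X^{\wedge n}$ where some $p$ coordinates agree. Let $r\colon\cL\to\cM$ be the projection. Then $\cM_{\Sigma_n}=C(Q_nX)$.

\begin{lem}\label{lem:M}
Let $n\geq p$.
\begin{enumerate}
\item The map $\varepsilon\otimes1\colon\cE\otimes\cM^*\to\cM^*$ is a $\Gamma$-homotopy equivalence.
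\item The norm $\mathrm{Nm}\colon\cM_{\Sigma_n}\to\cM^{\Sigma_n}$ is an isomorphism, and $r\pi=\mathrm{Nm}\circ\gamma_n$.
\item The composite $r\Delta$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
The complex $\cM$ is bounded, with a finite permutation basis consisting of tuples of simplices of $X$. If such a tuple has multiplicities $\lambda$, then its stabilizer in $\Sigma_n$ has order $\lambda!$, which is prime to $p$. Let $\Lambda$ be its stabilizer in $\Gamma$. A Sylow $p$-subgroup $\Lambda_p\le\Lambda$ is then a graph subgroup, and $\F[\Gamma/\Lambda]$ is a summand of $\F[\Gamma/\Lambda_p]$. So the terms of $\cM^*$ are graph projective, and Lemma \ref{lem:whitehead} gives (1).

Let $s_\lambda$ be the sum of the distinct tuples with multiplicities $\lambda$. These sums form a basis of $\cM^{\Sigma_n}$, and $\mathrm{Nm}(x^\lambda)=\lambda!\,s_\lambda$. For $m=\sum a_xx$ we have $r(m^{\otimes n})=\sum_\lambda a^\lambda s_\lambda$. Comparing with \eqref{eqn:gamma} gives (2). Part (3) holds because a diagonal tuple has $n\geq p$ equal coordinates.
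\end{proof}

\begin{prop}\label{prop:realize}
If $n\geq p$, then $c\gamma_n\in J_n^t$ for every $c\in\rH_G^{tV+\alpha}(Q_nX_t)$.
\end{prop}

\begin{proof}
Put $\nu=W+\alpha$. The map $c\circ\mathrm{Nm}^{-1}\colon\cM^{\Sigma_n}\to\bS^\nu$ has a dual $\bS^{-\nu}\to(\cM^*)_{\Sigma_n}$. By Lemma \ref{lem:M}(1), the dual lifts up to homotopy to a map
\[
\tilde c\colon\bS^{-\nu}\longrightarrow(\cE\otimes\cM^*)_{\Sigma_n}.
\]
Use Proposition \ref{prop:chain} to define $y$ by $\hat y=(1\otimes r^*)\tilde c$. That proposition and Lemma \ref{lem:M} give
\[
P_n(\iota_t)/y=c\circ\mathrm{Nm}^{-1}\circ r\pi=c\gamma_n,\qquad
y\frown e_n^t=(1\otimes(r\Delta)^*)\tilde c=0.\qedhere
\]
\end{proof}

\subsection{Raising the weight}

The next lemma is the equivariant form of the relation $\mathrm P^0=1$.

\begin{lem}\label{lem:unit}
For each $t\geq1$ there is a class $b_t\in\rH^G_{t(p-1)V}(B_{p+})$ such that $P_p(z)/b_t=z$ for all $Y$ and all $z\in\rH_G^{tV}(Y)$.
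\end{lem}

\begin{proof}
Take $n=p$. The sequence $0\to C(X)\xrightarrow{\Delta}\cL\xrightarrow{r}\cM\to0$ is then exact, and it splits $\Gamma$-equivariantly in each degree. We obtain a map of degreewise split short exact sequences
\[
\begin{tikzcd}
(\cE\otimes\cM^*)_{\Sigma_p}\rar\dar["\simeq"']&(\cE\otimes\cL^*)_{\Sigma_p}\rar["1\otimes\Delta^*"]\dar&\cE_{\Sigma_p}\otimes\bS^{-W}\dar\\
(\cM^*)_{\Sigma_p}\rar&(\cL^*)_{\Sigma_p}\rar["\Delta^*"]&\bS^{-W}.
\end{tikzcd}
\]
We claim that the bottom row splits as a sequence of $G$-complexes. Consider the map $\F[X^{\wedge p}]^{\Sigma_p}\to\F[X]$ that records the coefficients of the diagonal tuples. It is natural in the based set $X$. Indeed, the nondiagonal tuples mapping to a given diagonal tuple fall into free $C_p$-orbits, and a symmetric tensor has constant coefficients on each orbit. This map is therefore a $G$-equivariant chain retraction of $\Delta\colon C(X)\to\cL^{\Sigma_p}$, and its dual splits the bottom row.

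So the connecting map of the bottom row is null. The left vertical map is an equivalence by Lemma \ref{lem:M}(1), so the connecting map of the top row is also null. By Proposition \ref{prop:chain}(2), capping with $e_p^t$ is surjective on $\rH^G_\star(B_{p+})$. Choose $b_t$ so that $b_t\frown e_p^t$ is the class of a $G$-fixed point of $B_p$. Lemma \ref{lem:formulas}(1) then gives $P_p(\sigma_W1)/b_t=\sigma_W1$. By Lemma \ref{lem:rigid}, the restriction $\rH_G^W(K_t)\to\rH_G^W(X_t)$ is injective. Hence $P_p(\iota_t)/b_t=\iota_t$, which is the universal case.
\end{proof}

\begin{lem}\label{lem:raise}
We have $I_n^t\subset I_{pn}^t$ and $J_n^t\subset J_{pn}^t$.
\end{lem}

\begin{proof}
Given $y\in\rH^G_{t(n-1)V-\alpha}(B_{n+})$, put $y'=\mu_*(b_{nt}\times y)$, where $\mu\colon B_p\times B_n\to B_{pn}$. This class has degree $t(pn-1)V-\alpha$. By Lemmas \ref{lem:formulas}(2) and \ref{lem:unit},
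\[
P_{pn}(\iota_t)/y'=\bigl(P_p(P_n(\iota_t))/b_{nt}\bigr)/y=P_n(\iota_t)/y .
\]
By Lemma \ref{lem:formulas}(3), we can write $\mu^*e_{pn}^t=(1\times e_n^t)f$ for some class $f$. Then
\[
y'\frown e_{pn}^t=\mu_*\bigl((b_{nt}\times(y\frown e_n^t))\frown f\bigr),
\]
which vanishes if $y\frown e_n^t=0$.
\end{proof}

\subsection{Passing to sequences}

\begin{lem}\label{lem:compact}
Let $\theta\in\cA_G^\alpha$.
\begin{enumerate}
\item If $\theta(\iota_t)\in I_n^t$ for all $t\geq1$, then there are classes $x_t$, for $t\geq0$, with $x_{t+1}\frown e_n=x_t$ and $\theta(\iota_t)=P_n(\iota_t)/x_t$.
\item If $\theta(\iota_t)\in J_n^t$ for all $t\geq1$, then $\theta=\fS^\chi$ for an Eulerian sequence $\chi$ of weight $n$ with $x_0=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $t\geq0$, let $Z_t$ be the finite set of classes $y$ with $P_n(\iota_t)/y=\theta(\iota_t)$. If $y\in Z_{t+1}$, then Lemma \ref{lem:formulas}(1) gives
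\[
\sigma_V\bigl(P_n(\iota_t)/(y\frown e_n)\bigr)=P_n(\sigma_V\iota_t)/y=\theta(\sigma_V\iota_t)=\sigma_V\theta(\iota_t).
\]
So capping with $e_n$ maps $Z_{t+1}$ to $Z_t$. An inverse limit of nonempty finite sets is nonempty, which proves (1).

For (2), apply the same argument to the subsets of $Z_t$ defined by $y\frown e_n^t=0$. These are also preserved by capping with $e_n$, and for $t=0$ the condition says that $x_0=0$. The equality $\theta=\fS^\chi$ follows from \eqref{eqn:lim}.
\end{proof}

\begin{proof}[{\bf Proof of Main Theorem \ref{main2}}]
Proposition \ref{prop:weights} gives the decomposition, and Lemma \ref{lem:upper} gives one inclusion. Eulerian sequences of a given weight and degree can be added, so for the other inclusion we treat the summands separately.

Let $\theta\in\cA_G^\alpha(p^j)$ with $1\leq j\leq k$. By Proposition \ref{prop:realize} and Lemma \ref{lem:raise}, we have $\theta(\iota_t)\in J_{p^j}^t\subset J_{p^k}^t$ for all $t\geq1$. By Lemma \ref{lem:compact}(2), $\theta$ is the operation of an Eulerian sequence of weight $p^k$ with $x_0=0$.

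For $j=0$, first consider the identity operation. By Lemmas \ref{lem:unit} and \ref{lem:raise}, Lemma \ref{lem:compact}(1) applies to it with $n=p^k$. The resulting sequence is Eulerian, because $x_0\frown e_n$ lies in
\[
\rH^G_{-(n-1)V}(B_{n+})=\pi_0^G(S^{(n-1)V}\wedge B_{n+}\wedge\rH),
\]
and this group vanishes since $V^G\neq0$. Multiplying the sequence by elements of $\M^\alpha$ realizes all of $\cA_G^\alpha(1)$.
\end{proof}

\begin{proof}[{\bf Proof of Main Theorem \ref{main1}}]
Choose $k\geq1$ so large that $\cA_G^\alpha(p^j)=0$ for $j>k$ and that $(p^k-1)V-\alpha$ is an actual representation. The second condition can be met because $V$ contains every irreducible representation. Part (1) follows from Main Theorem \ref{main2}.

By Proposition \ref{prop:weights}, we have $\theta-\theta(1)\in\bigoplus_{1\leq j\leq k}\cA_G^\alpha(p^j)$. The preceding proof realizes this operation by a sequence $\chi'$ of weight $p^k$ with $x_0=0$. For $t\geq1$, the degree $t(p^k-1)V-\alpha$ of $x_t$ is an actual representation. So $\chi'$ is integral.
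\end{proof}

\section{Operations of bounded weight}\label{sec:bounded}

This section proves the two negative results. For suitable groups $G$, we introduce an integer grading on $\cA_G^\star$ called the level. On free spaces, operations of negative level act by zero, and operations of level zero act as scalars or Bocksteins. An operation of level one therefore has essentially no factorizations. It then remains to construct complicated operations of level one.

\subsection{Borel classes}

Let $T$ be a $p$-group and let $\theta\in\cA_T^\alpha$. The action of $\theta$ on the cohomology of free $T$-spectra is determined by its {\bf Borel class}
\[
\theta^h\in[ET_+\wedge\rH,\Sigma^\alpha\rH]^T\cong\bigoplus_{i+j=|\alpha|}H^i(BT)\otimes\cA_e^j .
\]
Here $H^*(BT)$ is the unreduced cohomology ring, and we have used the Thom isomorphism. The component with $i=0$ is the underlying operation of $\theta$. We need the following result of Caruso \cite[Theorem 3]{Car}: \emph{the image in $\cA_e^*$ of the integer graded part of $\cA_{C_p}^\star$ is spanned by $1$ and $\beta$.}

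\begin{lem}\label{lem:vanish}
Let $T\neq1$ be an elementary abelian $p$-group. Let $\theta\in\cA_T^{a-U}$, where $a\in\mathbb Z$ and $U$ is a representation with $U^T=0$.
\begin{enumerate}
\item If $U\neq0$, then $\theta^h=0$.
\item If $U=0$, then $\theta^h=1\otimes\vartheta$, where $\vartheta$ is a multiple of $1$ or of $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Precompose $\theta$ with the canonical map to $\rH$ from the inflation of $H\F$, which is an underlying equivalence. Bredon cohomology with constant coefficients in integer degrees is the cohomology of the orbit space. So $\theta^h$ lies in the image of
\[
H^a\bigl((S^U/T)\wedge H\F\bigr)\longrightarrow H^a\bigl((S^U)_{hT}\wedge H\F\bigr).
\]
If $U=0$, this image is $1\otimes\cA_e^a$. Restricting to a subgroup of order $p$ and applying Caruso's theorem gives (2).

If $U\neq0$, it suffices to show that the first map in
\[
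H^*(S^U/T)\longrightarrow H^*((S^U)_{hT})\longrightarrow H^*(BT)
\]
is zero. The second map is restriction to the zero section, so under the Thom isomorphism it is multiplication by the Euler class of $U$. This class is a product of nonzero linear forms in the polynomial part of $H^*(BT)$. Hence the second map is injective, with image in positive degrees. The composite factors through $H^*(S^0)$, which is concentrated in degree zero. So the composite is zero, and hence so is the first map.
\end{proof}

\begin{lem}\label{lem:Cp}
Let $C$ be a group of order $p$.
\begin{enumerate}
\item The $p$-local equivalence class of $S^\alpha$, for $\alpha\in\RO(C)$, depends only on $|\alpha|$ and $\dim\alpha^C$.
\item If $\theta\in\cA_C^\alpha$ has nonzero underlying operation, then $\dim\alpha^C\leq|\alpha|$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p=2$, part (1) is clear. For $p$ odd, let $\lambda$ be a faithful complex character and let $j>0$ be prime to $p$. The map $z\mapsto z^j$ from $S^\lambda$ to $S^{\lambda^j}$ has degree $j$ and is the identity on fixed points. It is therefore a $p$-local equivalence, which proves (1). If $\dim\alpha^C>|\alpha|$, then by (1) we may replace $\alpha$ by $a-U$ with $U\neq0$ and $U^C=0$. Now apply Lemma \ref{lem:vanish}(1).
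\end{proof}

In the opposite direction, all Borel classes of small degree are realized.

\begin{lem}\label{lem:lift}
Let $U$ be a representation of a $p$-group $T$ such that $U^L$ has codimension at least $c$ for every subgroup $L\neq1$. If $d\leq c$, then $\theta\mapsto\theta^h$ is a surjection
\[
\cA_T^{U-|U|+d}\longrightarrow\bigoplus_{i+j=d}H^i(BT)\otimes\cA_e^j .
\]
\end{lem}

\begin{proof}
Put $Y=\Sigma^{U-|U|}\rH$. Let $N^a=C_{|U|-a}(S^U)$ be the cellular chains for an equivariant triangulation. The complex $N^\bullet$ has cohomology $\F$, concentrated in degree $0$, and $N^a$ is a free $\F T$-module for $a<c$. For $L\leq T$, the map
\[
H^a\bigl((N^\bullet)^L\bigr)=\pi_{-a}^LY\longrightarrow\pi_{-a}^LF(ET_+,Y)=H^a(BL)
\]
is the edge map of the spectral sequence $H^b(L;N^a)\Rightarrow H^{a+b}(BL)$. The terms with $b>0$ vanish in total degrees at most $c$. So the edge map is bijective for $a\leq c$ and injective for $a=c+1$.

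The cofiber $Z$ of $Y\to F(ET_+,Y)$ therefore has $\underline\pi_iZ=0$ for $i\geq-c$. Since $\rH$ is connective and $d\leq c$, we get $[\rH,\Sigma^dZ]^T=0$. Thus every map $\rH\to\Sigma^dF(ET_+,Y)$ lifts to $\Sigma^dY$.
\end{proof}

\subsection{Operations of level one}

\begin{defn}
Let $T\neq1$ be an elementary abelian $p$-subgroup of $G$, and let $U_0\neq0$ be a representation of $T$ with $U_0^T=0$. We say that $(T,U_0)$ {\bf defines a level} if, for every $\alpha\in\RO(G)$, the restriction of $S^\alpha$ to $T$ is $p$-locally equivalent to $S^{a+\ell U_0}$ for some integers $a$ and $\ell$. The integer
\[
\ell=\ell(\alpha)=(|\alpha|-\dim\alpha^T)/|U_0|
\]
is then additive in $\alpha$. We call it the {\bf level} of $\alpha$, and of the operations of degree $\alpha$.
\end{defn}

By restriction to $T$, the algebra $\cA_G^\star$ acts on $\rH_T^\star((ET\times\CP)_+)$, where the action on $\CP$ is trivial. The Thom isomorphism identifies each of these groups with a homogeneous part of $H^*(BT)[w]$, where $w\in H^2(\CP)$ is the generator. If $\theta^h=\sum f\otimes\vartheta$, then $\theta(w)=\sum f\,\vartheta(w)$. We write $\deg_w$ for the degree of a polynomial in $w$.

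\begin{lem}\label{lem:degw}
If $\theta\in\bigoplus_{j\leq k}\cA_G^\alpha(p^j)$, then $\deg_w\theta(w)\leq p^k$.
\end{lem}

\begin{proof}
The class $w$ is pulled back from the universal class $\iota\in\rH_G^2(\F[S^2])$, where $S^2=S^1\wedge S^1$. Since $X_2\cong X'\wedge X'\wedge S^2$, and \eqref{eqn:split} commutes with assembly maps, we have
\[
\theta(\iota)=\sum_{n\leq p^k}c_n\gamma_n,\qquad c_n\in\rH_G^\star(Q_nS^2).
\]
The spaces here have trivial action, so their Bredon cohomology is ordinary cohomology with coefficients in $\M^\star$. The maps $\gamma_n$ are maps of complexes with trivial action, and $Q_nS^2$ has dimension at most $2n$. So $c_n\gamma_n$ involves only ordinary cohomology classes of degree at most $2n$.
\end{proof}

\begin{prop}\label{prop:onefactor}
Suppose $(T,U_0)$ defines a level. Let $\theta=\theta_r\cdots\theta_1$ be a product of homogeneous elements of $\cA_G^\star$, such that $\theta$ has level one and $\theta(w)\neq0$. Then:
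\begin{enumerate}
\item exactly one factor $\theta_s$ has nonzero level, and its level is one;
\item the underlying operation of every other factor is a nonzero multiple of $1$ or $\beta$, and $\beta$ occurs at most once;
\item $\theta_s(w)\neq0$ and $\deg_w\theta(w)\leq\deg_w\theta_s(w)$.
\end{enumerate}
\end{prop}

\begin{proof}
Each factor has nonzero Borel class over $T$. By Lemma \ref{lem:vanish}(1) its level is nonnegative, which gives (1). By Lemma \ref{lem:vanish}(2), each factor of level zero acts as a nonzero multiple of $1$ or $\beta$. Since $\beta w=0$, the factors applied before $\theta_s$ act as scalars. Since $\beta^2=0$, at most one of the later factors is a Bockstein. So $\theta(w)$ is a multiple of $\theta_s(w)$ or of $\beta\theta_s(w)$. Finally, $\beta$ does not increase $\deg_w$.
\end{proof}

\subsection{The two examples}

\begin{proof}[{\bf Proof of Main Theorem \ref{main3}}]
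Let $T$ be the center of $G$, which has order $p$. The irreducible complex representations of $G$ that are nontrivial on $T$ have dimension $p^{k+2}$. There is one for each nontrivial character of $T$, and $T$ acts on it through that character. So the irreducible real representations that are nontrivial on $T$ have no nonzero $T$-fixed vectors, and they all have the same dimension $c\geq p^{k+2}$. Let $U_1$ be one of them. By Lemma \ref{lem:Cp}(1), the pair $(T,U_1|_T)$ defines a level.

Put $U=U_1\oplus c\,\rho_{G/T}$. This representation has level one, and $U^L$ has codimension at least $c$ for all $L\neq1$. The classical operation
\[
\vartheta=\mathrm P^{p^k}\cdots\mathrm P^{p}\,\mathrm P^1
\]
has degree $d=2(p^{k+1}-1)\leq c$. By Lemma \ref{lem:lift}, applied to the $p$-group $G$, there is an operation $\theta\in\cA_G^{U-|U|+d}$ with Borel class $1\otimes\vartheta$. It has level one, and $\theta(w)=w^{p^{k+1}}$.

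Suppose $\theta$ lies in the subring generated by $\M^\star$ and the operations of weight at most $p^k$. Then it is a sum of products of homogeneous generators, each product having level one. By Lemma \ref{lem:upper}, all the generators lie in $\bigoplus_{j\leq k}\cA_G^\star(p^j)$. Proposition \ref{prop:onefactor} and Lemma \ref{lem:degw} now give $\deg_w\theta(w)\leq p^k$, a contradiction.
\end{proof}

For Main Theorem \ref{main4}, put $m=3p$ and $q=p^m$. Let $G$ be the group in its statement and let $T=\F_q$ be the subgroup of translations.

\begin{lem}\label{lem:trace}
There is a class $f\in H^{2(m+1)(p-1)}(BT)$ with $\sum_{g\in G/T}gf\neq0$.
\end{lem}

\begin{proof}
The Bocksteins of $H^1(BT)$ generate a copy of the symmetric algebra on $\Hom(T,\F)$. It suffices to find $f$ in this algebra after extending scalars to $\F_q$. The algebra then becomes $\F_q[\xi_0,\dots,\xi_{m-1}]$, where $\xi_i(v)=v^{p^i}$. An element $\zeta\in\F_q^\times$ multiplies $\xi_i$ by $\zeta^{p^i}$, and the Galois group permutes the $\xi_i$ cyclically. The monomial
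\[
f=\xi_0^{2p-1}\,\xi_1^{p-2}\prod_{i=2}^{m-1}\xi_i^{p-1}
\]
has polynomial degree $(m+1)(p-1)$. It is fixed by $\F_q^\times$, because
\[
(2p-1)+p(p-2)+\sum_{i=2}^{m-1}(p-1)p^i=q-1.
\]
Its Galois conjugates are distinct monomials. The sum over $G/T$ is $q-1$ times their sum, and so is nonzero.
\end{proof}

\begin{proof}[{\bf Proof of Main Theorem \ref{main4}}]
All nontrivial elements of $T$ are conjugate in $G$. So every virtual representation of $G$ restricts to an integral combination of $1$ and $\rho_T$, and $(T,\rho_T-1)$ defines a level.

We first construct a sequence of operations of level one. Put $d=2(m+2)(p-1)$. The fixed points in $\rho_T$ of a nontrivial subgroup have codimension at least $(p-1)p^{m-1}$. This is at least $d$, because $2(3p+2)\leq p^{3p-1}$. By Lemma \ref{lem:lift}, there is an operation $\eta\in\cA_T^{\rho_T-q+d}$ with $\eta^h=f\otimes\mathrm P^1$, where $f$ is as in Lemma \ref{lem:trace}.

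Let $A$ be the direct sum of the permutation representation of $G$ on $\F_q$ and its determinant. Let $A'$ be twice the regular representation of the Galois group, regarded as a representation of $G$. Both are orientable. Since $T$ lies in the commutator subgroup of $G$, we have $A|_T=\rho_T+1$. For $N\geq0$, put
\[
\alpha_N=A-|A|+d+N(|A'|-A').
\]
This degree restricts to $\rho_T-q+d$ on $T$. We can therefore form the transfer
\[
\eta_N=\mathrm{tr}_T^G\,\eta\in\cA_G^{\alpha_N},
\]
which has level one. As $\alpha_N$ is orientable, its Thom class over $BT$ is $G/T$-invariant. The double coset formula then gives
\[
\eta_N(w)=\Bigl(\sum_{g\in G/T}gf\Bigr)w^p\neq0 .
\]
Let $C$ be the subgroup of order $p$ of the Galois group. It acts nontrivially on $A'$, so $\dim\alpha_N^C$ tends to infinity with $N$.

Now fix $k$, and suppose that $\eta_N$ lies in the subring generated by $\M^\star$ and the operations of integral sequences of weight at most $p^k$. Then some product $\theta_r\cdots\theta_1$ of homogeneous generators has degree $\alpha_N$ and sends $w$ to a polynomial with $\deg_w>1$. Let $\nu_i$ be the degree of $\theta_i$, and let $\theta_s$ be the factor of level one given by Proposition \ref{prop:onefactor}.

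We have $\deg_w\theta_s(w)>1$, so $\theta_s\notin\M^\star$. Thus $\theta_s=\fS^\chi$ for an integral sequence $\chi$ of some weight $n\leq p^k$. The class $\sigma_{2V-2}w$ has degree $2V$ and is not annihilated by $\fS^\chi$, so $x_2\neq0$. By integrality, $2(n-1)V-\nu_s$ is an actual representation. Hence
\[
\dim\nu_s^C\leq2p^k|V|.
\]
For $i\neq s$, the underlying operation of $\theta_i$ is nonzero, so $\dim\nu_i^C\leq|\nu_i|$ by Lemma \ref{lem:Cp}(2). By Proposition \ref{prop:onefactor}(2), we have $\sum_{i\neq s}|\nu_i|\leq1$. Altogether,
\[
\dim\alpha_N^C\leq2p^k|V|+1 .
\]
This fails for large $N$, so for such $N$ the operation $\eta_N$ does not lie in the subring.
\end{proof}

\end{document}
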